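# Global $H^2$ solutions and exact decay rates for the Navier–Stokes–Poisson equations in the half-space and in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the undamped compressible Navier–Stokes–Poisson equations with no-slip and Neumann boundary conditions in $\mathbb R^3_+$ and in exterior domains. We prove global existence in $H^2$ without assuming that the velocity or the electric field is small in $L^2$. We then find the exact large-time behaviour of the energy for localized data with nonzero total charge. The $L^2$ norm is asymptotic to an explicit multiple of $t^{-1/4}$ in an exterior domain, and of $t^{-1/2}$ in the half-space. Neutral localized data decay at least like $t^{-3/4}$. In every case the density and the gradients gain a further factor $t^{-1/2}$.

## 1. Introduction

Let $\Omega$ be $\mathbb R^3_+=\{(y,x_3):x_3>0\}$ or a connected exterior domain in $\mathbb R^3$ with smooth compact boundary. We consider

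$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \Delta\phi=\rho-1,\\
\rho(u_t+u\cdot\nabla u)+\nabla\rho^\gamma=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u+\rho\nabla\phi,\\
u=0,\quad \partial_n\phi=0\quad\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$

with $\gamma\ge1$, $\mu>0$ and $\lambda+\frac23\mu\ge0$. The potential is taken in $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. We write $\|\cdot\|$ for the $L^2$ norm, and

$$q=\rho-1,\qquad E=\nabla\phi,\qquad \nu=2\mu+\lambda,\qquad \langle t\rangle=1+|t|,\qquad \Lambda_y=(-\Delta_y)^{1/2}.$$

### Previous results

The best results known to us for (1.1) are due to Liu, Wu and Zhong [1].

* There is a global solution if $\|q_0\|_{H^3}+\|u_0\|_{H^3}+\|E_0\|$ is small and the compatibility condition $u_t(0)|_{\partial\Omega}=0$ holds.
* In an exterior domain, if also $q_0,u_0\in L^1$, the solution is $O(t^{-\alpha})$ for every $\alpha<\frac18$.
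* In the half-space, if also $\Lambda_y^{-s}(q_0,u_0,E_0)\in L^2$ with $\frac12\le s<1$, the solution is $O(t^{-s/2})$.

They obtain no faster rate for the density or for derivatives, and they leave optimal rates and lower bounds open [1, Remark 1.6].

Earlier exterior results require damping or spherical symmetry [2], or slip conditions outside a ball [3]. For optimal rates in $\mathbb R^3$, see Li–Matsumura–Zhang [4] and Wang [5]. For the boundary problems without electric field, see [6, 7, 8].

### New results

Data are *admissible* if $q_0\in H^2$, $u_0\in H^2\cap H^1_0$, $\inf\rho_0>0$, and $E_0=\nabla\phi_0$, where $\phi_0\in\dot H^1$ solves $\Delta\phi_0=q_0$, $\partial_n\phi_0=0$. A *strong solution* satisfies, on compact time intervals, $\inf\rho>0$ and

$$q\in C_tH^2,\quad E\in C_tH^3,\quad u\in C_t(H^2\cap H^1_0)\cap L^2_tH^3,\quad u_t\in C_tL^2\cap L^2_tH^1_0 .$$

Put

$$N=\|q\|_{H^2}+\|u\|_{H^2}+\|E\|_{H^3},\qquad N_1=\|q\|_{H^2}+\|\nabla u\|_{H^1}+\|\nabla E\|_{H^2}.$$

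When $q_0\in L^1$, let $M=\int_\Omega q_0\,dx$ be the total charge.

**Theorem 1 (global existence).** For every $R\ge1$ there is $\varepsilon>0$ with the following property. If admissible data satisfy

$$\|u_0\|+\|E_0\|\le R,\qquad \|q_0\|_{H^2}+\|\nabla u_0\|_{H^1}\le\varepsilon,$$

then (1.1) has a unique global strong solution. It satisfies $\frac12\le\rho\le\frac32$ and

$$\sup_{t\ge0}N(t)^2+\int_0^\infty\big(\|q\|_{H^2}^2+\|\nabla u\|_{H^2}^2+\|\nabla u_t\|^2\big)\,dt\le CN(0)^2. \tag{1.2}$$

Moreover $N(t)\to0$ and $N_1(t)=O(t^{-1/2})$ as $t\to\infty$.

**Theorem 2 (decay).** The solution of Theorem 1 satisfies

$$N(t)=O(t^{-\alpha}),\qquad N_1(t)=O(t^{-\alpha-1/2})$$

in each of the following cases. The additional norms need not be small.

| | Domain | Additional hypothesis | $\alpha$ |
|---|---|---|---|
| (a) | both | $q_0,u_0\in L^1$ | $1/4$ |
| (b) | both | $q_0,u_0,E_0\in L^p$, $1\le p<2$ | $\frac32(\frac1p-\frac12)$ |
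| (c) | both | $(1+\lvert x\rvert)q_0,\ u_0\in L^1$ and $M=0$ | $3/4$ |
| (d) | $\mathbb R^3_+$ | $(1+\lvert x\rvert)q_0,\ u_0\in L^1$ | $1/2$ |
| (e) | $\mathbb R^3_+$ | $\Lambda_y^{-s}(q_0,u_0,E_0)\in L^2$, $0<s\le\frac32$ | $s/2$ |

**Theorem 3 (exact asymptotics).** In an exterior domain, in case (a),

$$\lim_{t\to\infty}t^{1/2}\big(\|u(t)\|^2+\|E(t)\|^2\big)=\frac{M^2}{4\pi^{3/2}\sqrt{2\mu+\lambda}}. \tag{1.3}$$

In the half-space, in case (d),

$$\lim_{t\to\infty}t\,\big(\|u(t)\|^2+\|E(t)\|^2\big)=\frac{M^2}{\pi\sqrt{2\mu}}. \tag{1.4}$$

In these two situations, if $M\neq0$, then also $\limsup_{t\to\infty} t^{\alpha+1/2}\|\nabla u(t)\|>0$. Thus both rates of Theorem 2 are optimal for every such solution.

Compared with [1], Theorem 1 needs one derivative fewer, no compatibility condition on $u_t(0)$, and no smallness of the energy. Under the exterior hypotheses of [1], the exponent $\frac18-$ is replaced by the optimal $\frac14$, and by the optimal $\frac34$ for the density and gradients. Section 7 shows that the rate $t^{-\alpha}$ also holds in the $H^3$ norm of [1] for the solutions constructed there.

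The two limits have different origins. In an exterior domain the obstacle does not affect the leading term. In the half-space the leading term is a plasma oscillation attached to the wall and damped by its viscous boundary layer. Its damping rate is linear, rather than quadratic, in the tangential frequency.

### Method and credit

The main tool is a resolvent estimate at $0$ and at the plasma frequencies $\pm i$, proved by one argument for both domains (Proposition 3.1). The other new ingredients are the surface wave of Section 4.3 and a damping estimate that does not involve $\|u\|$ or $\|E\|$ (Proposition 5.3).

We take the conservative form of the equations and the localization of the potential from [1]. Combining whole-space decay with local decay follows Kobayashi–Shibata [7]. Subtracting a Lamé potential of the pressure from the velocity follows Sun–Wang–Zhang [9]. Closing the argument by a damping estimate and linear decay follows Mascia–Zumbrun [10]. The comparison with the linear flow is in the spirit of Wiegner [11].

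## 2. Notation and standard facts

Let $A=-\mu\Delta-(\mu+\lambda)\nabla\operatorname{div}$, with form

$$a(u,v)=\mu(\nabla u,\nabla v)+(\mu+\lambda)(\operatorname{div}u,\operatorname{div}v).$$

Let $Q$ be the orthogonal projection of $L^2$ onto $\nabla\dot H^1$, and let $P=1-Q$. The space $\dot H^1_0$ consists of the elements of $\dot H^1$ with zero trace, and $H^{-1}=(H^1_0)'$. Set

$$\Gamma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<1\}.$$

We use the following facts.

**(P1)** For $f\in\dot H^1$,

$$\|f\|_{L^6}\lesssim\|\nabla f\|,\qquad \|f\|_{L^\infty}\lesssim\|\nabla f\|_{H^1},\qquad \|f\|_{L^2(\Gamma)}^2\lesssim\|f\|\|\nabla f\|.$$

For $f\in\dot H^1_0$, also $\|f\|_{L^2(\Gamma)}\lesssim\|\nabla f\|$.

**(P2)** For $f\in H^1$, $\|f\|\lesssim\|f\|_{H^{-1}}+\|\nabla f\|$. Indeed, with $\chi=\min(1,\operatorname{dist}(\cdot,\partial\Omega)/\epsilon)$,

$$\|f\|^2=(f,\chi f)+(f,(1-\chi)f)\le C_\epsilon\|f\|_{H^{-1}}\|f\|_{H^1}+C\epsilon\|f\|_{H^1}^2 .$$

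**(P3)** If $\phi\in\dot H^1$, $\Delta\phi=q$ and $\partial_n\phi=0$, then $\|\nabla^2\phi\|_{H^j}\lesssim\|q\|_{H^j}$ for $j=0,1,2$. Proofs of this Neumann estimate are in [1, Lemmas 2.1 and 2.2]. In particular $\|\nabla Qm\|\lesssim\|\nabla m\|$ for $m\in H^1_0$.

**(P4)** Let $v\in\dot H^1_0$. If $\operatorname{Re}\beta\ge0$ and $-\mu\Delta v-\beta\nabla\operatorname{div}v=g\in H^j$ with $j\ge0$, then

$$\|\nabla v\|_{H^{j+1}}\le C_{\beta,j}(\|g\|_{H^j}+\|\nabla v\|).$$

If $r\in L^2$, $-\mu\Delta v+\nabla r\in H^1$ and $\operatorname{div}v\in H^2$, then $r\in H^2$.

These statements follow by summing the local estimates for strongly elliptic systems and for the Stokes system [12, 13] over a uniform cover. On interior balls one subtracts the mean of $v$. On boundary balls one uses Poincaré's inequality.

**(P5)** Every $r\in L^2$ equals $\operatorname{div}v$ for some $v\in\dot H^1_0$ with $\|\nabla v\|\lesssim\|r\|$ [13, Chapters III–IV].

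Also, if $E\in H^1$ and $E\cdot n=0$, there is a divergence-free $w$ with the same trace as $E$ and $\|w\|_{H^1}\lesssim\|E\|_{H^1}$. In an exterior domain, cut $E$ off and apply Bogovskii's operator on a bounded truncation. In $\mathbb R^3_+$, take $w=(\partial_3\Psi,-\operatorname{div}_y\Psi)$, where $\Psi\in H^2$ has traces $\Psi=0$ and $\partial_3\Psi=(E_1,E_2)$.

**(P6)** Let $u\in L^2_t(H^3\cap H^1_0)$ and $h\in L^1_tH^2$. The equation $r_t+u\cdot\nabla r=h$ is well posed in $C_tH^2$, and

$$\tfrac{d}{dt}\|r\|_{H^2}^2\le2(h,r)_{H^2}+C\|\nabla u\|_{H^2}\|r\|_{H^2}^2 .$$

This is the usual transport estimate, obtained first for $H^3$ data and then by approximation.

## 3. The linearized semigroup

In this section we also allow $\Omega=\mathbb R^3$, with $\Gamma=\emptyset$. Let $X=X(\Omega)$ be the complex Hilbert space of triples $U=(q,E,m)\in L^2\times\nabla\dot H^1\times L^2$ such that

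$$(E,\nabla\zeta)=-(q,\zeta)\quad\text{for all }\zeta\in C_c^\infty(\overline\Omega). \tag{3.1}$$

Its norm is given by $\|U\|^2=\gamma\|q\|^2+\|E\|^2+\|m\|^2$. Note that $q$ determines $E$. Define

$$LU=(-\operatorname{div}m,\,-Qm,\,-Am-\gamma\nabla q+E)$$

on $\mathcal D(L)=\{U\in X:\ m\in H^1_0,\ Am+\gamma\nabla q\in L^2\}$.

We have $\operatorname{Re}(LU,U)=-a(m,m)$. Eliminating $q$ and $E$ from $(1-L)U=F$ leaves the operator $1+A-\gamma\nabla\operatorname{div}+Q$, which is coercive on $H^1_0$. Hence $L$ generates a contraction semigroup $S(t)$.

Let $J(q,E,m)=(q,E,-m)$. Integration by parts gives $JLJ\subset L^*$. Both operators are maximal dissipative, so

$$L^*=JLJ,\qquad S(t)^*=JS(t)J. \tag{3.2}$$

The quantity that gains decay is the seminorm

$$[U]=\|q\|+\|\nabla m\|+b(U),\qquad b(U)^2=\|E\|_{L^2(\Gamma)}^2+\|Qm\|_{L^2(\Gamma)}^2 .$$

By (P3), it also controls $\|\nabla E\|$.

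**Proposition 3.1.** Let $\tau\in\mathbb R$ with $d(\tau):=\operatorname{dist}(\tau,\{0,1,-1\})>0$. If $U\in\mathcal D(L)$ and $F=(i\tau-L)U$, then

$$\|U\|\lesssim d(\tau)^{-1}\|F\|,\qquad [U]\lesssim\|\nabla m\|+\langle\tau\rangle^{-1}\|F\|\lesssim d(\tau)^{-1/2}\|F\|. \tag{3.3}$$

*Proof.* With $F=(f_0,f_1,g)$, the equations are

$$i\tau q+\operatorname{div}m=f_0,\qquad i\tau E+Qm=f_1,\qquad i\tau m+Am+\gamma\nabla q-E=g .$$

Put $\eta=\|\nabla m\|+\|F\|$ and $\Theta=\|F\|\|U\|+\|F\|^2$. Since $a(m,m)=\operatorname{Re}(F,U)$, we have $\|\nabla m\|^2\lesssim\|F\|\|U\|$ and $\eta^2\lesssim\Theta$. In particular, the last inequality in (3.3) follows from the first.

By (3.2), $(LU,JU)$ is real. The imaginary part of $(F,JU)$ therefore gives

$$|\tau|\,\big|\gamma\|q\|^2+\|E\|^2-\|m\|^2\big|\le\|F\|\|U\|. \tag{3.4}$$

*Case $|\tau|\le\tau_0$, with $\tau_0$ small.* Take $w$ from (P5) and let $v=E-w\in H^1_0$. Then $Qv=E$, $\operatorname{div}v=q$ and $\|v\|_{H^1}\lesssim\|q\|+\|E\|$. Testing the third equation with $v$ gives

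$$\gamma\|q\|^2+\|E\|^2=(i\tau m-g,v)+a(m,v),$$

so $\|q\|+\|E\|\lesssim|\tau|\|m\|+\eta$. By (3.4), $|\tau|\|m\|^2\lesssim|\tau|^3\|m\|^2+\Theta$.

Fix $\tau_0$ so small that the first term on the right is absorbed. Then $|\tau|\|U\|^2\lesssim\Theta$, and hence $|\tau|\|U\|\lesssim\|F\|$. It follows that $\|q\|+\|E\|\lesssim\eta$. The second equation gives $\|Qm\|\lesssim\eta$. Thus $[U]\lesssim\eta$.

*Case $\tau_0\le|\tau|\le2$.* The first equation gives $\|q\|\lesssim\eta$. Consider

$$h=E-i\tau m=Am+\gamma\nabla q-g .$$

The first expression gives $\|\nabla h\|\lesssim\eta$, and the second gives $\|h\|_{H^{-1}}\lesssim\eta$. By (P2), $\|h\|\lesssim\eta$. Since $Ph=-i\tau Pm$, also $\|Pm\|\lesssim\eta$.

Now $E=h+i\tau m$, $Qm=m-Pm$ and $\|m\|_{L^2(\Gamma)}\lesssim\|\nabla m\|$. Hence $[U]\lesssim\eta$. Furthermore,

$$\|m\|^2=\|Pm\|^2+\|f_1-i\tau E\|^2=\tau^2\|E\|^2+O(\Theta).$$

Inserting this in (3.4) gives $|1-\tau^2|\|E\|^2\lesssim\Theta$. Thus $d(\tau)\|U\|^2\lesssim\Theta$, which gives $d(\tau)\|U\|\lesssim\|F\|$.

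*Case $|\tau|\ge2$.* The first two equations give

$$\|q\|^2\lesssim\tau^{-2}\Theta,\qquad \|E\|^2\le\tfrac12\|m\|^2+2\tau^{-2}\|F\|^2.$$

By (3.4), $\|U\|^2\lesssim|\tau|^{-1}\|F\|\|U\|+\tau^{-2}\|F\|^2$. Hence $|\tau|\|U\|\lesssim\|F\|$. Finally, $[U]\lesssim\|\nabla m\|+\|U\|$. ∎

**Proposition 3.2.** For $F\in X$ and $t>0$,

$$[S(t)F]\lesssim t^{-1/2}\|F\|,\qquad \int_0^\infty[S(t)F]^2dt\lesssim\|F\|^2 . \tag{3.5}$$

If $\Sigma$ is a matrix field with $\Sigma,\operatorname{div}\Sigma\in L^2$, then

$$\|S(t)(0,0,\operatorname{div}\Sigma)\|\lesssim t^{-1/2}\|\Sigma\|. \tag{3.6}$$

*Proof.* The spectrum of $L$ lies in $\operatorname{Re}z\le0$, and its boundary consists of approximate eigenvalues. By (3.3), $i\tau$ is therefore in the resolvent set when $d(\tau)>0$. For such $\tau$, a small fixed $c>0$, and $z=s+i\tau$ with $s\ge-c\,d(\tau)$, we have

$$(z-L)^{-1}=(i\tau-L)^{-1}C_z,\qquad\|C_z\|\le2. \tag{3.7}$$

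For $s\le0$ this is a Neumann series. For $s>0$, take $C_z=1-s(z-L)^{-1}$.

In particular $S(t)$ is analytic. It is the integral of $(2\pi i)^{-1}e^{zt}(z-L)^{-1}$ over the contour $z=t^{-1}-c\,d(\tau)+i\tau$, $\tau\in\mathbb R$. Hence

$$[S(t)F]\lesssim\|F\|\int_{\mathbb R}e^{-ct\,d(\tau)}d(\tau)^{-1/2}d\tau\lesssim t^{-1/2}\|F\|.$$

Next let $m(t)$ be the third component of $S(t)F$. Apply Plancherel's theorem on the line $\operatorname{Re}z=s>0$, using (3.7) and the middle inequality of (3.3). This gives

$$\int_0^\infty e^{-2st}[S(t)F]^2dt\lesssim\int_0^\infty\|\nabla m(t)\|^2dt+\|F\|^2\lesssim\|F\|^2,$$

where the last step is the linear energy identity. Let $s\downarrow0$.

Finally, (3.6) is dual to the first estimate in (3.5), by (3.2). ∎

For $\Omega=\mathbb R^3$ let $\xi$ be the Fourier variable dual to $x$. For $\Omega=\mathbb R^3_+$ let it be dual to $y$. In both cases the multiplier $\kappa=\min(|\xi|,1)$ acts on $X$ and commutes with $S(t)$.

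**Corollary 3.3.** In $\mathbb R^3$ and in $\mathbb R^3_+$ there is $c>0$ such that

$$\|e^{c\kappa^2t}S(t)F\|+t^{1/2}[e^{c\kappa^2t}S(t)F]\lesssim\|F\|. \tag{3.8}$$

The same holds for $S(t)^*$. In particular,

$$\|S(t)F\|\lesssim\|e^{-c\kappa^2t}F\|. \tag{3.9}$$

*Proof.* Since $\|\kappa U\|\lesssim[U]$, estimate (3.5) gives

$$\|\kappa^{2n}S(t)\|\le\|\kappa S(t/2n)\|^{2n}\le(Cn/t)^n.$$

Summing the exponential series gives $\|e^{2c\kappa^2t}S(t)\|\le C$ for small $c$. Now write $e^{c\kappa^2t}S(t)=S(t/2)\,e^{c\kappa^2t}S(t/2)$ and use (3.5). ∎

## 4. Linear decay

For admissible data put $U_0=(q_0,E_0,m_0)$, where $m_0=\rho_0u_0$.

**Proposition 4.1.** In the half-space and in exterior domains the following hold.

1. $\|S(t)F\|\to0$ for every $F\in X$.
2. $\|S(t)(0,0,g)\|\lesssim\langle t\rangle^{-3/4}(\|g\|_{L^1}+\|g\|)$.
3. $\|S(t)U_0\|=O(t^{-\alpha})$ in each of the cases (a)–(e).
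4. The limits (1.3) and (1.4) hold with $\|S(t)U_0\|^2$ in place of $\|u\|^2+\|E\|^2$.

Assertion 2 is case (b) with $p=1$ and $q_0=0$. The proofs below use only the $L^1\cap L^2$ norm of the third component in that case.

### 4.1. The whole space

Let $S_0(t)=e^{tL_0}$ be the semigroup on $\mathbb R^3$. By (3.9), $S_0(t)F\to0$ for every $F$.

We have $|\hat E_0|=|\hat q_0|/|\xi|$. So on $|\xi|<1$ the function $\hat U_0$ is $O(|\xi|^{-1})$ in case (a), belongs to $L^{p'}$ in case (b), and is bounded in case (c). Then (3.9) gives the stated rates.

Consider case (a) more closely. The part $(0,0,m_0)$ contributes $O(t^{-3/4})$. The solution $V$ with data $(q_0,E_0,0)$ has $m=-\nabla\phi_t$, where

$$\hat\phi_{tt}+\nu|\xi|^2\hat\phi_t+(1+\gamma|\xi|^2)\hat\phi=0,\qquad\hat\phi_t(0)=0.$$

For small $\xi$, the characteristic roots have real part $-\nu|\xi|^2/2$ and imaginary parts $\pm1+O(|\xi|^2)$. Thus, uniformly in $t$,

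$$|\hat V(t,\xi)|^2=|\xi|^{-2}|\hat q_0(\xi)|^2e^{-\nu|\xi|^2t}\big(1+O(|\xi|^2)\big).$$

The remaining frequencies decay exponentially, by (3.9). Since $\hat q_0$ is continuous and $\hat q_0(0)=M$,

$$t^{1/2}\|S_0(t)U_0\|^2\to\frac{M^2}{(2\pi)^3}\int_{\mathbb R^3}\frac{e^{-\nu|\xi|^2}}{|\xi|^2}\,d\xi=\frac{M^2}{4\pi^{3/2}\sqrt\nu}. \tag{4.1}$$

### 4.2. Exterior domains

Let the closed obstacle lie in $\{|x|<r_0\}$. Let $\mathcal A=\{r_0<|x|<2r_0\}$, and let $f_{\mathcal A}$ denote the mean of $f$ over $\mathcal A$. Choose a smooth $\chi$ that vanishes for $|x|\le r_0$ and equals $1$ for $|x|\ge2r_0$.

For $U=(q,\nabla\phi,m)$ in $X(\Omega)$ or in $X(\mathbb R^3)$, set

$$IU=(\Delta\tilde\phi,\nabla\tilde\phi,\chi m),\qquad\tilde\phi=\phi_{\mathcal A}+\chi(\phi-\phi_{\mathcal A}).$$

Then $IU$ belongs to both spaces, and $IU=U$ for $|x|\ge2r_0$. Write $|U|_*$ for the $L^2$ norm of $U$ on $\Omega\cap\{|x|<2r_0\}$. Poincaré's inequality gives $|IU|_*\lesssim|U|_*$.

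Define

$$\theta(t)=\sup_{\|F\|\le1}|S(t)F|_* .$$

By (P1) and (P3), $|U|_*\lesssim[U]$. Hence $\theta(t)\lesssim\langle t\rangle^{-1/2}$.

Call $F\in X(\Omega)$ *localized of size $\ell$* if $|(F,W)|\le\ell|W|_*$ for all $W\in X(\Omega)$. For such $F$, duality and the semigroup property give

$$\|S(t)F\|\le\theta(t)\ell,\qquad|S(t)F|_*\le\theta(t/2)^2\ell. \tag{4.2}$$

Let $F\in X(\Omega)$, and put $V(t)=S_0(t)IF=(q,\nabla\phi,m)$. Suppose that $\|V(t)\|\le C_V\langle t\rangle^{-\alpha}$ with $0\le\alpha\le\frac34$. Let $\nabla\psi$ be the gradient part of $m$ in $\mathbb R^3$. For $t>0$ we have $IV\in\mathcal D(L)$, and $\mathcal R=(IL_0-LI)V$ has components

$$
\begin{aligned}
\mathcal R_q&=m\cdot\nabla\chi-2\nabla\chi\cdot\nabla\psi-(\psi-\psi_{\mathcal A})\Delta\chi,\\
\mathcal R_E&=Q(\chi m)-\nabla\tilde\psi,\\
\mathcal R_m&=A(\chi m)-\chi Am+(\gamma q-\phi+\phi_{\mathcal A})\nabla\chi+\gamma\nabla\big(2\nabla\chi\cdot\nabla\phi+(\phi-\phi_{\mathcal A})\Delta\chi\big).
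\end{aligned}
$$

The first and third are supported in $\overline{\mathcal A}$. For the second, let $\zeta\in\dot H^1(\Omega)$. Since $m-\nabla\psi$ is orthogonal to $\nabla\tilde\zeta$ in $L^2(\mathbb R^3)$,

$$(\mathcal R_E,\nabla\zeta)=-\big((m-\nabla\psi)\cdot\nabla\chi,\ \zeta-\zeta_{\mathcal A}\big)-\big((\psi-\psi_{\mathcal A})\nabla\chi,\ \nabla\zeta\big).$$

So $\mathcal R(t)$ is localized of size $C\ell(t)$, where $\ell(t)$ is the $L^2(|x|<2r_0)$ norm of $(V,\nabla m,\nabla^2\phi,\nabla\psi)$.

We estimate $\ell$ by (3.8). The frequencies $|\xi|>1$ contribute at most $CC_Vt^{-1/2}e^{-c't}$ for some $c'>0$. The frequencies $|\xi|<1$ contribute at most

$$C\int_{|\xi|<1}|\hat V(t)|\,d\xi\lesssim\|e^{-c|\xi|^2t/2}\|_{L^2(|\xi|<1)}\,\|V(t/2)\|\lesssim C_V\langle t\rangle^{-\alpha-3/4}.$$

Therefore

$$\ell(t)\lesssim C_V\,t^{-1/2}\langle t\rangle^{-\alpha-1/4}. \tag{4.3}$$

Duhamel's formula for $IV$ reads

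$$S(t)F=IV(t)+S(t)\big(F-IV(0)\big)-\int_0^tS(t-s)\mathcal R(s)\,ds. \tag{4.4}$$

Here $F-IV(0)$ vanishes for $|x|\ge2r_0$, so it is localized of size $C\|F\|$.

First take $\|F\|\le1$ and $\alpha=0$. By (4.2)–(4.4), for $t\ge2$,

$$\theta(t)\lesssim t^{-3/4}+\theta(t/2)^2+\int_0^t\theta\Big(\frac{t-s}2\Big)^2s^{-1/2}\langle s\rangle^{-1/4}ds .$$

Inserting $\theta\lesssim\langle t\rangle^{-1/2}$ gives $\theta\lesssim t^{-3/4}\log t$. Hence $\theta^2\lesssim\langle t\rangle^{-5/4}$, and inserting this gives

$$\theta(t)\lesssim\langle t\rangle^{-3/4}.$$

Now return to general $F$ and $\alpha$. By (4.4), (4.3) and the first bound in (4.2),

$$\|S(t)F-V(t)\|_{L^2(\Omega)}+\|V(t)\|_{L^2(\mathbb R^3\setminus\Omega)}=O\big(t^{-3/4}+t^{-\alpha-1/2}\log t\big). \tag{4.5}$$

The map $I$ changes the data only on a bounded set. It also preserves the total charge: apply (3.1) to $F-IF$ with $\zeta=1$ on $\{|x|\le2r_0\}$. Thus $IU_0$ inherits each of the hypotheses (a), (b), (c). Section 4.1 and (4.5) now prove Proposition 4.1 in exterior domains.

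### 4.3. The half-space

Assertion 1 follows from (3.9).

Write $\hat f(\xi,x_3)=\int e^{-i\xi\cdot y}f\,dy$ and $k=|\xi|$. Let $|\cdot|_p$ be the $L^p(0,\infty)$ norm in $x_3$. Let $\|\cdot\|_\xi$ be the $L^2$ norm over $\{k<k_0\}$, where $k_0\le1$ is a small constant fixed below.

We argue by duality. Let $t\ge1$, $\|W_0\|=1$, and

$$W=S(t)^*W_0=(q_W,w),\qquad w=(\nabla\phi_W,m_W).$$

To bound $\|S(t)F\|$ it suffices to bound $(F,W)$. By (3.8), the frequencies $k\ge k_0$ contribute an exponentially small multiple of $\|F\|$. For $k<k_0$, (3.8) and the inequality $|f|_\infty^2\le2|f|_2|\partial_3f|_2$ give

$$\big\|e^{ck^2t}(|\hat q_W|_2+|\partial_3\hat w|_2)\big\|_\xi\lesssim t^{-1/2},\qquad\big\|e^{ck^2t}|\hat w|_\infty\big\|_\xi\lesssim t^{-1/4}. \tag{4.6}$$

**Case (b).** By (4.6) and the Cauchy–Schwarz inequality, the low-frequency part of $w$ is $O(t^{-3/4})$ in $L^\infty$. It is $O(1)$ in $L^2$, and hence $O(t^{-\alpha})$ in $L^{p'}$. This handles $E_0$ and $m_0$.

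For the density, $q_0\in L^p\cap L^\infty_{x_3}L^2_y\subset L^2_{x_3}L^r_y$ with $\frac1r=1-\frac p4$. The Hausdorff–Young inequality in $y$ gives

$$t^{-1/2}\big\|e^{-ck^2t}|\hat q_0|_2\big\|_\xi=O(t^{-1/r}). \tag{4.7}$$

By (4.6), this bounds the low-frequency part of $(q_0,q_W)$. It suffices because $\frac1r-\alpha=\frac{(p-1)(6-p)}{4p}\ge0$.

**Case (a).** Treat $q_0$ and $m_0$ as in case (b) with $p=1$. For the field, use $(E_0,\nabla\phi_W)=-(q_0,\phi_W)$ and Agmon's inequality:

$$\|\phi_W\|_{L^\infty}\lesssim\|\nabla\phi_W\|^{1/2}\|\nabla^2\phi_W\|^{1/2}\lesssim t^{-1/4}.$$

**Case (e).** Apply (3.9) to $(q_0,E_0,u_0)$, and assertion 2 to $q_0u_0\in L^1\cap L^2$.

It remains to treat (c), (d) and the limit (1.4). From now on assume $(1+|x|)q_0,\ u_0\in L^1$.

**Step 1: the surface wave.** For small $k>0$ we solve

$$\sigma^2=k^2+\frac z\mu,\qquad\omega^2=k^2+\frac{1+z^2}{\gamma+\nu z},\qquad1+z^2=\frac k\sigma\Big(1+\frac{z^2k}\omega\Big). \tag{4.8}$$

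Put $k=\epsilon^2$. For a complex unknown $\zeta$, define with principal square roots

$$z=i\sqrt{1-\epsilon^2\zeta},\qquad\sigma=\sqrt{\epsilon^4+z/\mu},\qquad\omega=\epsilon\varpi,\quad\varpi=\sqrt{\epsilon^2+\zeta/(\gamma+\nu z)} .$$

Then (4.8) reduces to $\zeta=\sigma^{-1}(1+z^2\epsilon/\varpi)$.

At $\epsilon=0$ the right side is the constant $\zeta_0=\sqrt\mu\,e^{-i\pi/4}$. It is analytic near $(\epsilon,\zeta)=(0,\zeta_0)$, because $\zeta_0/(\gamma+i\nu)$ has argument in $(-\frac{3\pi}4,-\frac\pi4)$. The implicit function theorem gives $k_0$ and, for $0<k<k_0$, a solution with

$$z=i-\tfrac12\sqrt\mu\,e^{i\pi/4}k+O(k^{3/2}),\qquad\operatorname{Re}z\le-ck,\qquad\operatorname{Re}\sigma\simeq|\sigma|\simeq1,\qquad\operatorname{Re}\omega\simeq|\omega|\simeq k^{1/2}. \tag{4.9}$$

With $\nabla=(i\xi,\partial_3)$, set

$$\phi_1=k^{-1}e^{-kx_3},\qquad\phi_2=-\omega^{-1}e^{-\omega x_3},\qquad h=(i\xi/k,\,-k/\sigma)e^{-\sigma x_3},$$

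$$V_+=\Big(\Delta\phi_2,\ \ \nabla\phi_1+\nabla\phi_2,\ \ z^{-1}\nabla\phi_1-z\nabla\phi_2-(z^{-1}+zk/\omega)h\Big).$$

By the first two equations of (4.8),

$$\Delta\phi_1=0,\qquad(\gamma+\nu z)\Delta\phi_2=(1+z^2)\phi_2,\qquad\operatorname{div}h=0,\qquad\mu\Delta h=zh.$$

Hence $V_+=(q,E,m)$ satisfies

$$\operatorname{div}E=q,\qquad zq+\operatorname{div}m=0,\qquad zm+Am+\gamma\nabla q-E=0.$$

At $x_3=0$ we have $E_3=m_1=m_2=0$ by construction. The condition $m_3=0$ is the third equation of (4.8).

Define $V_-$ in the same way with $(\bar z,\bar\sigma,\bar\omega)$, and put

$$\hat Z(t)=-\tfrac M2\,\mathbf 1_{k<k_0}\big(e^{zt}V_++e^{\bar zt}V_-\big).$$

We have $|\partial_3^jV_\pm|_2\lesssim k^{-1/2}$ for $j\le2$, and $k^{-1/2}$ is square integrable near $0\in\mathbb R^2$. So $Z(t)\in\mathcal D(L)$ and $Z'=LZ$. Therefore $Z(t)=S(t)Z(0)$.

**Step 2: the size of $Z$.** Let $\mathbf e=\nabla\phi_1$, so that $|\mathbf e|_2^2=1/k$. By (4.9),

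$$|V_\pm-(0,\mathbf e,\mp i\mathbf e)|_2\lesssim k^{-1/4}.$$

This error contributes $O(\|k^{-1/4}e^{-ckt}\|_\xi)=O(t^{-3/4})$ to $\|Z(t)\|$. The two leading vectors are orthogonal, and each has squared norm $2/k$. Since $2\operatorname{Re}z=-\sqrt{\mu/2}\,k+O(k^{3/2})$, dominated convergence gives

$$\lim_{t\to\infty}t\|Z(t)\|^2=\lim_{t\to\infty}\frac{M^2t}{2\pi}\int_0^{k_0}e^{2t\operatorname{Re}z}dk=\frac{M^2}{\pi\sqrt{2\mu}}. \tag{4.10}$$

**Step 3: the remainder.** Extend $\mathbf e$ to $x_3\in\mathbb R$ by $\mathbf e=\nabla(k^{-1}e^{-k|x_3|})$. The Neumann Green function gives

$$\hat E_0(\xi,x_3)=-\frac12\int_0^\infty\big(\mathbf e(x_3-s)+\mathbf e(x_3+s)\big)\hat q_0(\xi,s)\,ds .$$

The total variation of $\mathbf e$ is $O(1)$, so $|\mathbf e(\cdot\pm s)-\mathbf e|_1\lesssim s$. Also

$$|\mathbf e|_1\lesssim k^{-1},\qquad\Big|\int_0^\infty\hat q_0(\xi,s)\,ds-M\Big|\le k\,\big\||y|q_0\big\|_{L^1}.$$

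Hence $|\hat E_0+M\mathbf e|_1\lesssim\||x|q_0\|_{L^1}$.

By (4.9), each of the following is also $O(1)$ in $|\cdot|_1$: the function $\hat m_0$, the profile $h$, the tangential part of $\nabla\phi_2$, and $(z^{-1}+\bar z^{-1})\mathbf e$.

Let $F=U_0-Z(0)$. For $k<k_0$, the last two components of $\hat F$ can therefore be written as $r_1+r_2$, with $|r_1|_1=O(1)$. Here $r_2$ collects the terms containing $\partial_3\phi_2=e^{-\omega x_3}$ or its conjugate. It has only normal components, and

$$|x_3r_2|_2\lesssim|M|k^{-3/4}.$$

The normal components of $w$ vanish at $x_3=0$. Hardy's inequality then gives

$$\Big|\int_0^\infty r_2\cdot\overline{\hat w}\,dx_3\Big|\le2|x_3r_2|_2\,|\partial_3\hat w|_2 .$$

The density component of $\hat Z(0)$ is $O(1)$ in $|\cdot|_2$, and $q_0$ is handled by (4.7) with $p=1$. So (4.6) yields

$$
\begin{aligned}
\|S(t)U_0-Z(t)\|&=O\Big(t^{-3/4}+t^{-1/4}\|e^{-ck^2t}\|_\xi+|M|\,t^{-1/2}\|k^{-3/4}e^{-ck^2t}\|_\xi\Big)\\
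&=O\big(t^{-3/4}+|M|\,t^{-5/8}\big).
\end{aligned}
$$

If $M=0$ then $Z=0$, and this is case (c). Together with (4.10), it gives case (d) and the linear form of (1.4). Proposition 4.1 is proved. ∎

## 5. Local solutions and a damping estimate

**Lemma 5.1.** Admissible data have a unique strong solution on $[0,T]$, where $T>0$ depends only on upper bounds for $N(0)$ and $\|1/\rho_0\|_{L^\infty}$.

*Proof.* We add the field to the usual iteration (compare Valli [14]). Consider the fields $v$ with $v(0)=u_0$ and

$$\|v\|_{L^\infty_t(H^2\cap H^1_0)\cap L^2_tH^3}+\|v_t\|_{L^\infty_tL^2\cap L^2_tH^1_0}\le\Lambda\quad\text{on }(0,T).$$

For large $\Lambda$ and $T\le1$, this set contains the solution of $v_t+Av=0$. It is complete in the norm $|\!|\!|\cdot|\!|\!|$ of $L^\infty_tL^2\cap L^2_tH^1$. Given $v$, solve successively, with the given initial data, the linear problems

$$\rho_t+\operatorname{div}(\rho v)=0,\qquad E_t=-Q(\rho v),\qquad\rho u_t+Au=h:=\rho E-\rho v\cdot\nabla v-\nabla\rho^\gamma ,$$

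with $u=0$ on $\partial\Omega$. The first two equations preserve (3.1).

Let $C_0$ denote constants that depend only on the bounds for the data. Take $T$ small in terms of $\Lambda$. Since $\|v\|_{L^1_tH^3}\le\Lambda T^{1/2}$, (P6), (P3) and integration along characteristics give

$$\|q\|_{H^2}+\|E\|_{H^3}+\|1/\rho\|_{L^\infty}\le C_0.$$

Product estimates give $\|h\|_{L^\infty_tH^1}+\|h_t\|_{L^2_tL^2}+\|\rho_t\|_{L^\infty_tH^1}\le C_\Lambda$. Hence, for small $T$,

$$\|h\|_{L^\infty_tL^2}+\|h\|_{L^2_tH^1}+\|h_t\|_{L^1_tL^2}\le C_0 .$$

The Galerkin approximations of $u$ satisfy

$$\tfrac12\tfrac d{dt}\|\sqrt\rho\,u_t\|^2+a(u_t,u_t)=(h_t,u_t)-\tfrac12(\rho_tu_t,u_t)\le\|h_t\|\|u_t\|+C_\Lambda\|u_t\|\|\nabla u_t\|.$$

This bounds $u_t$ in $L^\infty_tL^2\cap L^2_tH^1$ by $C_0$. Then (P4) bounds $u$ in $L^\infty_tH^2\cap L^2_tH^3$ by $C_0$. So $v\mapsto u$ preserves the set if $\Lambda$ is large and $T$ is small.

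For two inputs, the $L^2$ transport estimate gives

$$\|\rho_1-\rho_2\|+\|E_1-E_2\|\le C_\Lambda T^{1/2}|\!|\!|v_1-v_2|\!|\!|.$$

The difference of the outputs satisfies

$$(\rho_1\partial_t+A)(u_1-u_2)=h_1-h_2-(\rho_1-\rho_2)\partial_tu_2 .$$

The $H^{-1}$ norm of the right side is at most

$$C_\Lambda\big(\|\rho_1-\rho_2\|(1+\|\partial_tu_2\|_{L^3})+\|E_1-E_2\|+\|v_1-v_2\|\big).$$

Thus $|\!|\!|u_1-u_2|\!|\!|\le C_\Lambda T^{1/2}|\!|\!|v_1-v_2|\!|\!|$, which gives existence and uniqueness.

Finally, $u_{tt}\in L^2_tH^{-1}$. Hence $u_t\in C_tL^2$, and (P4) gives $u\in C_tH^2$. ∎

We next describe how the density relaxes. For $r\in L^2$, let $Br\in\dot H^1_0$ solve $A(Br)=\gamma\nabla r$, and put $Kr=-\operatorname{div}Br$. By (P4), $\|\nabla Br\|_{H^j}\lesssim\|r\|_{H^j}$. So $K$ is bounded on each $H^j$.

**Lemma 5.2.** Let $u\in H^3\cap H^1_0$ and $\mathcal T=u\cdot\nabla$. For $s\ge0$ and $r\in H^2$,

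$$\|e^{-sK}r\|_{H^2}\lesssim e^{-cs}\|r\|_{H^2},\qquad\|(\mathcal Te^{-sK}-e^{-sK}\mathcal T)r\|_{H^2}\lesssim e^{-cs}\|\nabla u\|_{H^2}\|r\|_{H^2}.$$

*Proof.* Testing the equation for $Br$ with the field $v$ of (P5) gives $\|r\|\lesssim\|\nabla Br\|$. Hence

$$(Kr,r)=\gamma^{-1}a(Br,Br)\ge c\|r\|^2.$$

For $\operatorname{Re}z\ge0$ and $f\in H^2$, the equation $(z+K)r=f$ therefore has a unique solution $r\in L^2$. With $h=-Br$ we have $Ah+\gamma\nabla r=0$ and $zr+\operatorname{div}h=f$.

If $z=0$, the Stokes part of (P4) gives $r\in H^2$. If $z\ne0$, then

$$-\mu\Delta h-(\mu+\lambda+\gamma/z)\nabla\operatorname{div}h=-\gamma z^{-1}\nabla f.$$

By (P4), $\nabla h\in H^2$, so again $r\in H^2$.

Thus the spectrum of the bounded operator $K$ on $H^2$ is a compact subset of $\{\operatorname{Re}z>0\}$. This proves the first bound.

For the second, let $r\in H^3$, $h=Br$ and $\varphi=\mathcal Th-B\mathcal Tr$. Since $u$ vanishes on $\partial\Omega$, we have $\varphi\in\dot H^1_0$. Moreover

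$$A\varphi=(A\mathcal T-\mathcal TA)h+\gamma(\mathcal T\nabla-\nabla\mathcal T)r.$$

The right side consists of terms $\nabla^2u\,\nabla h$, $\nabla u\,\nabla^2h$ and $\nabla u\,\nabla r$. Each is a product of an $H^1$ factor and an $H^2$ factor. Its norm in $H^1\cap L^{6/5}$ is therefore at most $C\|\nabla u\|_{H^2}\|r\|_{H^2}$. The energy estimate and (P4) give the same bound for $\|\nabla\varphi\|_{H^2}$.

Now

$$(K\mathcal T-\mathcal TK)r=\operatorname{div}\varphi-\sum_{i,j}\partial_iu_j\,\partial_jh_i .$$

By density, $K\mathcal T-\mathcal TK$ is bounded on $H^2$ with norm at most $C\|\nabla u\|_{H^2}$. The second bound follows, after decreasing $c$, from the identity of maps $H^2\to H^1$

$$\mathcal Te^{-sK}-e^{-sK}\mathcal T=\int_0^se^{-(s-s')K}(K\mathcal T-\mathcal TK)e^{-s'K}ds'.\qquad∎$$

For a strong solution put $m=\rho u$ and $U=(q,E,m)$. The continuity equation and (3.1) give $E_t=-Qm$. Define

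$$Y=\|q\|_{H^2}+\|\nabla u\|_{H^1}+b(U),\qquad D=Y+\|\nabla^3u\|+\|\nabla u_t\|.$$

Assume that $Y\le\delta_0$, where $\delta_0$ is small. By (P1) and (P3),

$$\|(q,u,E)\|_{L^6\cap L^\infty}+\|q_t\|_{H^1}\lesssim Y,\qquad\|\nabla(qu)\|\lesssim Y\|\nabla u\|.$$

In particular $|q|\le\frac12$, and

$$\|\nabla u\|+\|q_t\|\lesssim[U]\lesssim Y,\qquad N_1\lesssim Y\lesssim N\lesssim\|U\|+Y .$$

We use two forms of the equations. The conservative form is

$$U_t=LU+(0,0,g),\qquad g=\operatorname{div}\Sigma, \tag{5.1}$$

where $U\in C_t\mathcal D(L)\cap C^1_tX$ and

$$\Sigma=-m\otimes u+E\otimes E-\mu\nabla(qu)-\Big(\rho^\gamma-1-\gamma q+\tfrac12|E|^2+(\mu+\lambda)\operatorname{div}(qu)\Big)\mathbb I .$$

Equivalently, $g=-\operatorname{div}(m\otimes u)+qE+A(qu)-\nabla(\rho^\gamma-\gamma q)$. Hölder's inequality and $\|f\|_{L^4}^2\le\|f\|^{1/2}\|f\|_{L^6}^{3/2}$ give

$$\|g\|\lesssim Y^2,\qquad\|g\|_{L^1}\lesssim NY,\qquad\|\Sigma\|\lesssim N^{1/2}Y^{3/2}. \tag{5.2}$$

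The velocity form is

$$u_t+Au+\gamma\nabla q-E=\mathcal F:=-u\cdot\nabla u+\frac q\rho Au-\nabla\Pi(q), \tag{5.3}$$

where $\Pi'(q)=\gamma(\rho^{\gamma-2}-1)$. Here

$$\|\mathcal F\|\lesssim Y^2,\qquad\|\nabla\mathcal F\|+\|\mathcal F_t\|_{H^{-1}}\lesssim YD. \tag{5.4}$$

The bounds for $\mathcal F$ and $\nabla\mathcal F$ are direct product estimates. The five terms of $\mathcal F_t$ are bounded in $H^{-1}$ by constant multiples of

$$\|u_t\|_{L^6}\|\nabla u\|_{L^3},\quad\|u\|_{L^\infty}\|\nabla u_t\|,\quad(\|q\|_{L^\infty}+\|\nabla q\|_{L^3})\|\nabla u_t\|,\quad\|q_t\|_{L^3}\|Au\|,\quad\|q\|_{L^\infty}\|q_t\|.$$

**Proposition 5.3.** There are $\delta_0,c,C>0$, independent of the size of $\|U\|$, with the following property. On any interval $[0,T]$ where $Y\le\delta_0$, there is a functional $\mathcal G\simeq Y^2$ with

$$\mathcal G'+cD^2\le C[U]^2. \tag{5.5}$$

Consequently,

$$Y(t)\le Ce^{Ct}Y(0),\qquad Y(t)^2\lesssim e^{-ct}Y(0)^2+\int_0^te^{-c(t-s)}[U(s)]^2ds. \tag{5.6}$$

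*Proof.* **Time derivative.** Let $\chi_0=\min(1,\operatorname{dist}(\cdot,\partial\Omega))$, and set

$$v=u_t-\chi_0E=(1-\chi_0)E-Au-\gamma\nabla q+\mathcal F. \tag{5.7}$$

Then $v\in L^2_tH^1_0$ and $v_t\in L^2_tH^{-1}$. Moreover $\|v\|\lesssim Y$, $\|\nabla(\chi_0E)\|\lesssim[U]$ and $\|v\|_{H^1}\lesssim D$. Differentiate the second expression in (5.7) and test with $v$:

$$\tfrac12\tfrac d{dt}\|v\|^2+a(u_t,u_t)=a(u_t,\chi_0E)+\gamma(q_t,\operatorname{div}v)-((1-\chi_0)Qm,v)+(\mathcal F_t,v).$$

By (5.4),

$$\tfrac d{dt}\|v\|^2+2\mu\|\nabla u_t\|^2\le C([U]D+YD^2). \tag{5.8}$$

**Elliptic estimate.** Let $w=u+Bq\in\dot H^1_0$. Then $\|\nabla w\|\lesssim[U]$, and $Aw=E-u_t+\mathcal F\in H^1$ for almost every $t$. Since $\|Aw\|_{H^{-1}}\lesssim\|\nabla w\|$, (P2) and (P4) give

$$\|\nabla w\|_{H^2}\lesssim\|\nabla w\|+\|\nabla Aw\|\lesssim[U]+\|\nabla u_t\|+YD. \tag{5.9}$$

As $u=w-Bq$, for small $\delta_0$ we obtain

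$$D\lesssim\|q\|_{H^2}+\|\nabla u_t\|+[U]. \tag{5.10}$$

**Density.** The continuity equation is

$$q_t+\mathcal Tq+Kq=f:=-\operatorname{div}w-q\operatorname{div}u .$$

The norm $\|f\|_{H^2}$ is bounded by a multiple of the right side of (5.9). For fixed $s\ge0$, the function $r=e^{-sK}q$ solves

$$r_t+\mathcal Tr=-Kr+e^{-sK}f+(\mathcal Te^{-sK}-e^{-sK}\mathcal T)q .$$

Note that $-2(Kr,r)_{H^2}=\partial_s\|r\|_{H^2}^2$. By (P6) and Lemma 5.2,

$$\partial_t\|r\|_{H^2}^2\le\partial_s\|r\|_{H^2}^2+Ce^{-cs}\big(\|f\|_{H^2}\|q\|_{H^2}+YD^2\big).$$

Put $\mathcal K=\int_0^\infty\|e^{-sK}q\|_{H^2}^2ds$. Lemma 5.2 and the boundedness of $K$ give $\mathcal K\simeq\|q\|_{H^2}^2$. Integrating the last inequality in $s$ and using Young's inequality,

$$\mathcal K'+\tfrac12\|q\|_{H^2}^2\le C\big(\|\nabla u_t\|^2+[U]^2+YD^2\big). \tag{5.11}$$

**Remaining terms.** Since $E_t=-Qm$ and $QE=E$,

$$\tfrac12\tfrac d{dt}b(U)^2=\big(Qm,\,Q(m_t-E)\big)_{L^2(\Gamma)}.$$

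By (5.1) and (5.2), $\|m_t-E\|\lesssim Y$. Hence

$$\tfrac d{dt}\big(\|\nabla u\|^2+b(U)^2\big)\le C[U]D. \tag{5.12}$$

**Conclusion.** Set

$$\mathcal G=C_1\|v\|^2+\mathcal K+\|\nabla u\|^2+b(U)^2,$$

where $C_1$ is so large that (5.8) absorbs the term $\|\nabla u_t\|^2$ in (5.11). By (5.7), $\|Au\|\lesssim\mathcal G^{1/2}+Y^2$. With (P4), this gives $\mathcal G\simeq Y^2$.

Combining (5.8) and (5.10)–(5.12), we get

$$\mathcal G'+cD^2\le C([U]D+YD^2).$$

Young's inequality and a small $\delta_0$ give (5.5). Gronwall's lemma gives (5.6). ∎

## 6. Proofs of the theorems

### Global existence

Let $\delta\le\delta_0$, and suppose $Y\le\delta$ on $[0,T]$. Define $H$ by $H(1)=H'(1)=0$ and $H''(\rho)=\gamma\rho^{\gamma-2}$. Testing the momentum equation with $u$ and using $E_t=-Qm$ gives the energy identity

$$\frac d{dt}\int_\Omega\Big(\tfrac12\rho|u|^2+H(\rho)+\tfrac12|E|^2\Big)dx+a(u,u)=0. \tag{6.1}$$

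Hence $\|U(t)\|\lesssim\|U_0\|$ and $N\lesssim R$.

Let $G(s)=(0,0,g(s))$. By (5.2), (3.6) and Proposition 4.1(2),

$$\|S(t)G\|\lesssim\min\big\{Y^2,\ \ t^{-1/2}N^{1/2}Y^{3/2},\ \ \langle t\rangle^{-3/4}NY\big\}, \tag{6.2}$$

where $G$, $N$ and $Y$ are evaluated at time $s$. By (3.5), $[S(t)G]$ obeys the same bound with an extra factor $t^{-1/2}$.

Take the geometric mean of the first and third bounds, with weights $\frac16$ and $\frac56$. Duhamel's formula for (5.1) then gives

$$[U(t)]\le[S(t)U_0]+C\vartheta\int_0^t\mathsf k(t-s)Y(s)\,ds, \tag{6.3}$$

where

$$\mathsf k(t)=t^{-1/2}\langle t\rangle^{-5/8},\qquad\vartheta=(R^5\delta)^{1/6}.$$

The kernel $\mathsf k$ is integrable. Splitting the integral at $t/2$ shows that

$$\int_0^t\mathsf k(t-s)\langle s\rangle^{-\beta}ds\le C\langle t\rangle^{-\beta}\quad\text{uniformly for }0\le\beta\le1. \tag{6.4}$$

Let $T_1\ge1$. For $t\le T_1$, bound $[U(t)]$ by the first inequality of (5.6). For $t\ge T_1$, use (6.3) and (3.5). The second inequality of (5.6) then gives

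$$\sup_{[0,T]}Y\le C\big(e^{CT_1}Y(0)+RT_1^{-1/2}+\vartheta\delta\big). \tag{6.5}$$

By (P1) and (P3), $b(U_0)^2\lesssim R\varepsilon$. So $Y(0)\lesssim\varepsilon+\sqrt{R\varepsilon}$.

Choose the parameters in the following order.

1. Choose $\delta$ so that $C\vartheta\le\frac16$ in (6.5), and so that $\vartheta$ is small enough for the two absorptions below. These conditions do not depend on the data.
2. Choose $T_1$ so that $CRT_1^{-1/2}\le\delta/6$.
3. Choose $\varepsilon$ so that $Ce^{CT_1}Y(0)\le\delta/6$.

Then (6.5) improves $Y\le\delta$ to $Y\le\delta/2$. By continuity and Lemma 5.1, the solution is global and $Y\le\delta$ for all time.

By (6.3), (3.5) and Young's convolution inequality,

$$\int_0^T[U]^2dt\lesssim\|U_0\|^2+\vartheta^2\int_0^TY^2dt.$$

Insert this in the integral of (5.5) and absorb the last term. Together with (6.1), this proves (1.2).

### From linear to nonlinear decay

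**Proposition 6.1.** Suppose $\|S(t)U_0\|=O(t^{-\alpha})$ with $0\le\alpha\le\frac34$. Then $N=O(t^{-\alpha})$ and $Y=O(t^{-\alpha-1/2})$. If $\alpha<\frac34$, then also

$$\|U(t)-S(t)U_0\|=o(t^{-\alpha}).$$

*Proof.* By (3.5), $[S(t)U_0]\lesssim t^{-1/2}\|S(t/2)U_0\|=O(t^{-\alpha-1/2})$.

First let $\alpha\le\frac12$, and put $\Phi(T)=\sup_{t\le T}\langle t\rangle^{\alpha+1/2}Y(t)$. For $t\le1$ we have $[U]\lesssim\delta$. For $t\ge1$ we use (6.3) and (6.4). Then (5.6) gives

$$\Phi(T)\le C_{\rm data}+C\vartheta\,\Phi(T),$$

with $C$ independent of the data and of $\alpha$. Absorbing the last term gives $Y=O(t^{-\alpha-1/2})$.

Since $N\lesssim R$, the second bound in (6.2) now gives

$$\|U(t)-S(t)U_0\|\le C_{\rm data}\int_0^t(t-s)^{-1/2}\langle s\rangle^{-\frac{3\alpha}2-\frac34}ds=O\big(t^{-1/2}+t^{-\frac{3\alpha}2-\frac14}\log t\big).$$

This is $O(t^{-\alpha})$, and it is $o(t^{-\alpha})$ when $\alpha<\frac12$. Hence $N\lesssim\|U\|+Y=O(t^{-\alpha})$.

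Now let $\frac12\le\alpha\le\frac34$. The bounds just proved for $\alpha=\frac12$ give $NY=O(t^{-3/2})$. The third bound in (6.2), and its version for the seminorm, yield

$$\|U(t)-S(t)U_0\|=O(t^{-3/4}),\qquad[U(t)-S(t)U_0]=O(t^{-5/4}).$$

So $\|U\|=O(t^{-\alpha})$ and $[U]=O(t^{-\alpha-1/2})$. The bound for $Y$ follows from (5.6). ∎

Proposition 6.1 with $\alpha=0$, together with Proposition 4.1(1), completes the proof of Theorem 1. Proposition 6.1 and Proposition 4.1(3) prove Theorem 2.

In Theorem 3 we have $\alpha=\frac14$ or $\alpha=\frac12$. Then

$$\|U-S(t)U_0\|+\|q\|+\|m-u\|=o(t^{-\alpha}).$$

So Proposition 4.1(4) gives (1.3) and (1.4).

If $M\neq0$, integrating (6.1) from $t$ to $\infty$ gives $\int_t^\infty\|\nabla u\|^2ds\ge c\,t^{-2\alpha}$ for some $c>0$ and all large $t$. This rules out $\|\nabla u\|=o(t^{-\alpha-1/2})$, and completes the proof of Theorem 3. ∎

## 7. The $H^3$ solutions of Liu, Wu and Zhong

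For the small compatible $H^3$ data of [1], put

$$\mathcal N=\|(q,u,E)\|_{H^3}+\|q_t\|_{H^2}+\|u_t\|_{H^1},\qquad\mathcal D_3=\|q\|_{H^3}^2+\|\nabla u\|_{H^3}^2+\|\nabla u_t\|_{H^1}^2 .$$

It is shown in [1, Section 5] that, in both domains, there is an energy $\mathcal E\simeq\mathcal N^2$ with

$$\mathcal E'+c\mathcal D_3\le0,\qquad\mathcal E\lesssim\mathcal D_3+\|u\|^2+\|E\|^2 .$$

Hence $\mathcal E'+c\mathcal E\le C(\|u\|^2+\|E\|^2)$.

After decreasing the smallness threshold of [1] if necessary, these solutions are covered by Theorem 1. In each of the cases (a)–(e), Theorem 2 and Gronwall's lemma then give

$$\mathcal N(t)=O(t^{-\alpha}),\qquad\int_t^\infty\mathcal D_3\,ds=O(t^{-2\alpha}).$$

So the new exponents also hold in the full norm of [1, Theorems 1.2 and 1.4].
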